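\documentclass[12pt]{article}

\usepackage{latexsym,amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\e{\varepsilon}

\begin{document}

\title{On the singularities which allow infinitely many uniform sinks\footnote{2020 Mathematics Subject Classification. 37D30, 37C27, 37C29}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal condition on the singularities of a vector field for the finiteness of its $(\alpha,T)$-uniform sinks. Let $\lambda_1\ge\dots\ge\lambda_d$ be the real parts of the eigenvalues at a singularity. A $C^2$ vector field with infinitely many such sinks has a singularity with $\lambda_1>\lambda_2\ge0>\lambda_d$ and with \L ojasiewicz exponent larger than $\lambda_1/(\lambda_1-\lambda_2)$. Conversely, every such germ gives a counterexample to finiteness. For $C^1$ vector fields we find the optimal condition on the linear parts, and a locally uniform bound. In particular, no hypothesis is needed on surfaces, while in higher dimensions one saddle-node can destroy finiteness. This improves theorems of Liao and of Yang and Zhang.
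\end{abstract}

\section{Introduction}

This paper determines how far the finiteness theorems of Pliss \cite{Pli72}, Liao \cite{Lia89} and Yang--Zhang \cite{YaZ13} extend to flows with degenerate singularities.

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge2$, and $X$ is a $C^1$ vector field with flow $\phi_t$ and tangent flow $\Phi_t=d\phi_t$. At a regular point $x$ put $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:\cN_x\to\cN_{\phi_t(x)}$ is $\Phi_t$ followed by the orthogonal projection. Let $\alpha,T>0$. As in \cite{YaZ13}, a periodic orbit $\gamma$ of period $\pi(\gamma)$ is an \emph{$(\alpha,T)$-uniform sink} if, for some integer $m\ge1$ and some partition $0=t_0<\dots<t_n=m\pi(\gamma)$ with steps at most $T$,
\begin{equation}\label{e.sink}
\prod_{i=1}^n\big\|\psi_{t_i-t_{i-1}}|_{\cN_{\phi_{t_{i-1}}(x)}}\big\|\le e^{-\alpha m\pi(\gamma)}\qquad\text{for all }x\in\gamma.
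\end{equation}

For a singularity $\sigma$, let $\lambda_1\ge\dots\ge\lambda_d$ be the real parts of the eigenvalues of $DX(\sigma)$, counted with multiplicity. Its \emph{\L ojasiewicz exponent} is
$$\cL(\sigma)=\inf\{\ell:~|X(x)|\ge d(x,\sigma)^\ell\text{ for all $x$ near }\sigma\}\in[1,\infty].$$
We call $\sigma$ \emph{linearly exceptional} if
\begin{equation}\label{e.linear}
\lambda_1>\lambda_2\ge0>\lambda_d\qquad\text{and}\qquad\det DX(\sigma)=0.
\end{equation}
We call it \emph{exceptional} if in addition
\begin{equation}\label{e.loj}
\cL(\sigma)>\frac{\lambda_1}{\lambda_1-\lambda_2}.
\end{equation}
Singularities are not assumed to be isolated.

\begin{theoremalph}\label{Thm:A}
Let $X$ be a $C^1$ vector field without linearly exceptional singularities. For any $\alpha,T>0$ there are $N$ and a $C^1$ neighborhood of $X$ in which every vector field has at most $N$ $(\alpha,T)$-uniform sinks.
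\end{theoremalph}

\begin{theoremalph}\label{Thm:B}
Let $X$ be a $C^2$ vector field without exceptional singularities. For any $\alpha,T>0$, the number of $(\alpha,T)$-uniform sinks of $X$ is finite.
\end{theoremalph}

\begin{theoremalph}\label{Thm:C}
Let $2\le r\le\infty$, and let $Y$ be a $C^r$ vector field near $0\in\RR^d$ with an exceptional singularity at $0$. On every closed Riemannian manifold of dimension $d$ there is a $C^r$ vector field $X$ such that:
\begin{enumerate}
\item in some chart, $X=Y$ on a compact neighborhood $U$ of $0$, which can be taken arbitrarily small;
\item every singularity of $X$ outside $U$ is hyperbolic;
\item for some $\alpha,T>0$, $X$ has infinitely many $(\alpha,T)$-uniform sinks.
\end{enumerate}
\end{theoremalph}

Thus, for $r\ge2$, a $C^r$ germ with an isolated non-hyperbolic zero can be the only non-hyperbolic singularity of a counterexample to finiteness if and only if it is exceptional. Here are some consequences.
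\begin{itemize}
\item Condition \eqref{e.linear} forces $d\ge3$. So Theorem~\ref{Thm:A} applies to every $C^1$ vector field on a closed surface.
\item On every closed manifold with $d\ge3$, finiteness fails for a $C^\infty$ vector field whose only non-hyperbolic singularity is the saddle-node $(x_1,x_2^2,-x_3,\dots,-x_d)$.
\item Theorem~\ref{Thm:A} is optimal among conditions on linear parts. If a matrix $A$ satisfies \eqref{e.linear}, then $Ax+e^{-1/|x|^2}x$ has an isolated zero with $\cL=\infty$, and Theorem~\ref{Thm:C} applies.
\item For $d\ge4$ the nonlinear terms matter. For $0<\lambda<1$ and $k\ge2$, the germ $(x_1,\lambda x_2,x_3^k,-x_4)$ is exceptional exactly when $\lambda<1-1/k$.
\end{itemize}
Our examples use bump functions. We do not decide whether $X$ can be real analytic on all of $M$.

Finiteness is due to Pliss \cite{Pli72} when there are no singularities, and to Liao \cite{Lia89} for star flows; see also \cite[Section 2]{GaY18}. The closest earlier result is that of Yang and Zhang \cite{YaZ13}, who assume that each singularity is hyperbolic or sectionally dissipative, the latter meaning $\lambda_1+\lambda_2\le0$. Neither kind satisfies \eqref{e.linear}, so Theorem~\ref{Thm:A} contains their theorem. Related results on orbits and measures with negative exponents were obtained by Ara\'ujo \cite{Ara18} and, for non-degenerate singularities, by Crovisier and Yang \cite{CrY23}.

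The proofs of Theorems~\ref{Thm:A} and~\ref{Thm:B} follow the plan of \cite{Lia89,YaZ13}. If there are too many sinks, their Pliss points accumulate on singularities. One then shows that their basins meet an invariant curve, which can feed only two sinks. We add two ingredients.
\begin{itemize}
\item The speed along a periodic orbit loses as much as it gains. This balance can be localized on any compact set of singularities, and it produces a negative eigenvalue.
\item When the linear part has a kernel, the distance to the invariant curve is not bounded by a multiple of the speed. We estimate it after a long time, through a second order equation. This gives the threshold \eqref{e.loj}.
\end{itemize}
For Theorem~\ref{Thm:C} we put the given singularity in a heteroclinic cycle with a dissipative saddle. Breaking the cycle creates a uniform sink. We then restore the cycle and repeat. This inductive scheme is the one used by Newhouse \cite{New74} for tangencies. The cycle is restored by small perturbations which realize prescribed shears, in the spirit of Berger, Gourmelon and Helfter \cite{BGH22}.

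\section{Preliminaries}

\subsection{The rescaled linear Poincar\'e flow and the size of basins}

On the unit tangent bundle $S^1M$ consider the flow $\Phi^1_t(u)=\Phi_tu/|\Phi_tu|$. Following \cite{Lia89,LGW05}, let $\psi_t(u):u^\perp\to(\Phi_tu)^\perp$ be $\Phi_t$ followed by the orthogonal projection. This is also defined over singularities. Put
$$a_t(u)=\log\|\psi_t(u)\|,\qquad a^*_t(u)=a_t(u)-\log|\Phi_tu|.$$
Both are subadditive cocycles over $\Phi^1_t$. They depend continuously on $t$, on $u$, and on $X$ in the $C^1$ topology. If $\|\nabla X\|\le L$, then $|a_t|\le Lt$ and $|a^*_t|\le2Lt$ for $t\ge0$.

For a regular point $x$ write $\hat x=X(x)/|X(x)|$. A periodic orbit $\gamma$ lifts in this way to a periodic orbit $\hat\gamma\subset S^1M$. Let $\mu_\gamma$ be the invariant probability measure on $\hat\gamma$. Since $\log|\Phi_t\hat x|=\log|X(\phi_tx)|-\log|X(x)|$, we have $\int a_t\,d\mu_\gamma=\int a^*_t\,d\mu_\gamma$.

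\begin{Lemma}\label{Lem:average}
Let $\gamma$ be a periodic orbit, and assume $\|\nabla X\|\le L$.
\begin{enumerate}
\item If $\gamma$ is an $(\alpha,T)$-uniform sink and $\tau=2T(\alpha+L)/\alpha$, then $\int a^*_\tau\,d\mu_\gamma\le-\alpha\tau/2$.
\item If $\int a_T\,d\mu_\gamma<-\alpha T$, then $\gamma$ is an $(\alpha,T)$-uniform sink.
\end{enumerate}
\end{Lemma}

\begin{proof}
Integrating the logarithm of \eqref{e.sink}, we find $s\in(0,T]$ with $\int a_s\,d\mu_\gamma\le-\alpha s$. Write $\tau=ks+s'$ with $0\le s'<s$. By subadditivity,
$$\int a_\tau\,d\mu_\gamma\le-\alpha\tau+(\alpha+L)s'\le-\alpha\tau/2.$$

For the second item, take reduced fractions $m/n$ increasing strictly to $T/\pi(\gamma)$, so that $n\to\infty$. Put $s=m\pi(\gamma)/n$ and $t_i=is$. The points $\phi_{t_i}(x)$, $0\le i<n$, are equally spaced in time on $\gamma$. Hence $\frac1n\sum_{i<n}a_s(\Phi^1_{t_i}\hat x)$ tends to $\int a_T\,d\mu_\gamma$, uniformly in $x\in\gamma$. So \eqref{e.sink} holds for large $n$.
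\end{proof}

Until the end of Section~\ref{Sec:AB} we fix $X$, $\alpha$, $T$ and $L>\max(1,\|\nabla X\|)$, and we only consider vector fields $X'$ with $\|\nabla X'\|<L$. We take $\tau$ as in Lemma~\ref{Lem:average}, and $\eta=\alpha/4$. In a statement about $X'$, flows and cocycles are those of $X'$.

\begin{Definition}
Let $P(X')$ be the closed set of all $u\in S^1M$ such that
$$\sum_{i=0}^{k-1}a^*_\tau(\Phi^1_{i\tau}u)\le-\eta k\tau\qquad\text{for all }k\ge1.$$
A regular point $x$ is \emph{contracted} if $\hat x\in P(X')$.
\end{Definition}

The \emph{basin} of a periodic orbit is the set of points whose forward orbits converge to it. The case $t=0$ of the next lemma is Liao's estimate \cite{Lia89,GaY18}.

\begin{Lemma}\label{Lem:basin}
There is $\delta>0$ such that the following holds for all $X'$ which are $C^1$ close to $X$. If $x$ is a contracted point of a periodic orbit $\gamma$ of $X'$, and $t\ge0$ is a multiple of $\tau$, then the basin of $\gamma$ contains the ball with center $\phi_t(x)$ and radius
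$$\delta\, e^{\eta t}\,\|\psi_t(\hat x)\|\,|X'(x)|.$$
\end{Lemma}

\begin{proof}
We work in exponential charts. Let $\e>0$, let $y$ be regular, and let $w\in T_yM$ satisfy $|w|\le\delta_0|X'(y)|$. On the ball of radius $10\delta_0|X'(y)|$ around $y$, the vector field differs from the constant $X'(y)$ by $O(\delta_0|X'(y)|)$. So, if $\delta_0$ is small, the orbit of $\exp_yw$ meets $\exp_y\cN_y$ within a time $O(|w|/|X'(y)|)$, at a vector which is $\e|w|$-close to the orthogonal projection of $w$. Also, if $\delta_0$ is small and $X'$ is close to $X$, the map $\phi_\tau$ differs at $w$ from its linearization at $y$ by at most $\e|w|$.

The maps $\Phi_\tau$, $\psi_\tau$ and their inverses are uniformly bounded. Taking $\e$ small, we therefore get $\delta\in(0,\delta_0)$ with the following property. If $w\in\cN_y$ and $|w|\le2\delta|X'(y)|$, then after a time close to $\tau$ the orbit of $\exp_yw$ reaches $\exp_{\phi_\tau y}w'$, where
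$$w'\in\cN_{\phi_\tau y},\qquad|w'|\le e^{\eta\tau/2}\|\psi_\tau(\hat y)\|\,|w|.$$

Put $x_j=\phi_{j\tau}(x)$ and $R_j=e^{\eta j\tau}|X'(x)|\prod_{i<j}\|\psi_\tau(\hat x_i)\|$. Since $x$ is contracted, $R_j\le|X'(x_j)|$. A point of $B(x_k,\delta R_k)$ lies on the orbit of some $\exp_{x_k}w_k$ with $w_k\in\cN_{x_k}$ and $|w_k|\le2\delta R_k$. By induction, this orbit passes through points $\exp_{x_j}w_j$, $j\ge k$, with
$$|w_j|\le2\delta e^{-\eta(j-k)\tau/2}R_j.$$
Hence it converges to $\gamma$. Finally, $R_k\ge e^{\eta t}\|\psi_t(\hat x)\||X'(x)|$ for $t=k\tau$.
\end{proof}

\subsection{The density of contracted points}

We use the Pliss lemma in the following form.

\begin{Lemma}\label{Lem:pliss}
If $\gamma$ is an $(\alpha,T)$-uniform sink of $X'$, then $\mu_\gamma(P(X'))\ge\eta/(2L+\eta)$.
\end{Lemma}

\begin{proof}
The function $\varphi=a^*_\tau+\eta\tau$ satisfies $|\varphi|\le(2L+\eta)\tau$ and $\int\varphi\,d\mu_\gamma\le-\eta\tau$. The complement of $P(X')$ is the set where some Birkhoff sum of $\varphi$ under $\Phi^1_\tau$ is positive. By the maximal ergodic theorem, the integral of $\varphi$ over that set is non-negative. So $\int_{P(X')}\varphi\,d\mu_\gamma\le-\eta\tau$.
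\end{proof}

\subsection{Perturbations of a linear equation}

The following standard estimate will be applied along orbits near a singularity.

\begin{Lemma}\label{Lem:cone}
Let $A$ be a real matrix and $\lambda$ the largest real part of its eigenvalues. Let $S$ be the spectral subspace of the eigenvalues with real part $\lambda$. For any $\e>0$ there are $C,\e'>0$ with the following property. Assume $\|A(t)-A\|\le\e'$ and $\dot w=A(t)w$ on $[0,t_1]$. Then for $0\le t'\le t\le t_1$,
$$|w(t)|\le Ce^{(\lambda+\e)(t-t')}|w(t')|.$$
If moreover $\angle(w(0),S)\le\e'$, then
$$\angle(w(t),S)\le\e\qquad\text{and}\qquad|w(t)|\ge C^{-1}e^{(\lambda-\e)(t-t')}|w(t')|.$$
\end{Lemma}

\begin{proof}
Let $S'$ be the complementary spectral subspace. We may assume that $\e$ is much smaller than the spectral gap. Choose an inner product with $S\perp S'$ for which $\langle Aw,w\rangle/|w|^2$ is $\e/2$-close to $\lambda$ on $S$ and less than $\lambda-2\e$ on $S'$. Any given narrow cone around $S$ is forward invariant if $\e'$ is small. The bounds follow by differentiating $|w|^2$.
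\end{proof}

\section{The eigenvalues of the limit singularities}

The splitting in the next lemma is that of \cite[Proposition 3.5]{YaZ13}. We give a short proof.

\begin{Lemma}\label{Lem:splitting}
If $u\in P(X)$ lies over a singularity $\sigma$, then $\lambda_1\ge\lambda_2+\eta$ and $\frac1t\log|\Phi_tu|\to\lambda_1$ as $t\to+\infty$.
\end{Lemma}

\begin{proof}
Let $A=DX(\sigma)$ and $u_t=\Phi^1_tu$. The vector $\dot u_t$ is the projection of $\Phi_t(Au)/|\Phi_tu|$ to $u_t^\perp$. Hence $|\dot u_t|\le\|A\|e^{a^*_t(u)}\le Ce^{-\eta t}$. So $u_t$ converges to a fixed point $u_\infty$ of $\Phi^1_t$, that is, to an eigenvector with a real eigenvalue $\lambda$. It follows that $\frac1t\log|\Phi_tu|\to\lambda$ and $a^*_\tau(u_\infty)\le-\eta\tau$. Now $\psi_\tau(u_\infty)$ is the map induced by $e^{\tau A}$ on $T_\sigma M/\RR u_\infty$. Therefore the other $d-1$ eigenvalues have real parts at most $\lambda-\eta$.
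\end{proof}

\begin{Lemma}\label{Lem:balance}
Let $X_n\to X$ in the $C^1$ topology, let $\gamma_n$ be a periodic orbit of $X_n$, and assume $\mu_{\gamma_n}\to\mu$. For every compact set $B$ of singularities of $X$ and every $t$,
$$\int_{S^1M|_B}\log|\Phi_tu|\,d\mu(u)=0.$$
\end{Lemma}

\begin{proof}
Put $g(u)=\langle\nabla_uX,u\rangle$, and define $g_n$ similarly for $X_n$. We have $\log|\Phi_tu|=\int_0^tg(\Phi^1_su)\,ds$. Since $\mu$ and $S^1M|_B$ are invariant, it suffices to show that $g$ has zero integral over $S^1M|_B$.

Write $r(x)=d(x,B)$. For large $j$ consider the shell $K_j=\{j\le\log\log(1/r)\le2j\}$. Let $f_j$ be the Lipschitz function which equals $\frac1j\log\log(1/r)-1$ on $K_j$, equals $1$ for smaller $r$, and equals $0$ for larger $r$. The function $f_j\log|X_n|$ is periodic along $\gamma_n$, and the derivative of $\log|X_n|$ along $\gamma_n$ is $g_n$. Integration by parts gives
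$$\Big|\int f_jg_n\,d\mu_{\gamma_n}\Big|\le\sup_{K_j}\frac{|X_n|\,\big|\log|X_n|\big|}{j\,r|\log r|}.$$
Since $|X|\le Lr$, we have $|X|\,|\log|X||\le Lr|\log r|$ on $K_j$. Letting $n\to\infty$, we get $|\int f_jg\,d\mu|\le L/j$. As $j\to\infty$, $f_j$ tends pointwise to the indicator function of $B$. Dominated convergence finishes the proof.
\end{proof}

\begin{Proposition}\label{Pro:limit}
Let $X_n\to X$ in the $C^1$ topology, and let $\gamma_n$ be an $(\alpha,T)$-uniform sink of $X_n$. Along a subsequence, there are contracted points $x_n\in\gamma_n$ which converge either to a regular point of $X$, or to a singularity with $\lambda_1>\lambda_2$ and $\lambda_d<0$.
\end{Proposition}

\begin{proof}
We may assume $\mu_{\gamma_n}\to\mu$. The compact set
$$P_\infty=\bigcap_N\overline{\bigcup_{n\ge N}\big(P(X_n)\cap\hat\gamma_n\big)}$$
is contained in $P(X)$, and $\mu(P_\infty)>0$ by Lemma~\ref{Lem:pliss}. Let $B$ be its projection to $M$. If the proposition fails, Lemma~\ref{Lem:splitting} shows that $B$ consists of singularities with $\lambda_d\ge0$. On $S^1M|_B$ the functions $\frac1t\log|\Phi_tu|$ are bounded by $L$ and converge pointwise to a non-negative limit. By Lemma~\ref{Lem:splitting}, this limit is at least $\eta$ on $P_\infty$. This contradicts Lemma~\ref{Lem:balance}.
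\end{proof}

\section{The intersection of basins with an invariant curve}

\subsection{The distance to the curve}\label{Sec:curve}

Let $\sigma$ be a singularity with $\lambda_1>\lambda_2$, and put $A=DX(\sigma)$. Let $F\cong\RR$ be the eigenline of $\lambda_1$, and $E$ the complementary invariant subspace. In a chart centered at $\sigma$ we write $x=(x_F,x_E)$ and $X=(X_F,X_E)$. For small $\beta>0$ put
$$U=\{|x_F|\le\beta,~|x_E|\le\beta\}.$$
We use two forms of the invariant manifold theorems \cite[Sections 4 and 5]{HPS77}. Each gives an arc $W=\{x_E=h(x_F),~|x_F|\le\beta\}\subset U$ with $|h'|\le1$.
\begin{itemize}
\item If $\lambda_1>0$, the local strong unstable manifold is such an arc. Here $h$ is as smooth as $X$, and $h(0)=h'(0)=0$.
\item If $A|_E$ is invertible, every $X'$ which is sufficiently $C^1$ close to $X$ is tangent to such an arc of class $C^1$. For $\lambda_1\ne0$ the singularity persists, and $W$ is a local pseudo-unstable manifold of it. For $\lambda_1=0$ the space $E$ is contracted, and $W$ is a continuation of a center manifold.
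\end{itemize}

Put $v=x_E-h(x_F)$ and use $(x_F,v)$ as coordinates. Along orbits in $U$,
$$\dot v=Z(x_F,v),\qquad\text{where }Z=X_E-h'(x_F)X_F.$$
We have $Z(x_F,0)=0$ and $|Z|\le C|X|$. The derivative $\partial_vZ$ is as close to $A|_E$ as we wish if $\beta$ is small. In the second case above, the same holds for $X'$ close to $X$.

\begin{Lemma}\label{Lem:drift}
Assume that $X$ is $C^2$ and $\lambda_1>\lambda_2\ge0$. For any $\e>0$ there is $C$ such that, for all small $\beta$, every orbit segment $x(t)\in U$, $0\le t\le t_1$, satisfies
$$\max_t|v(t)-v(0)|\le Ce^{(\lambda_2+\e)t_1}|X(x(0))|+CJ\max_t|v(t)|,$$
where $J=\int_0^{t_1}e^{(\lambda_2+\e)(t_1-t)}|X(x(t))|\,dt$.
\end{Lemma}

\begin{proof}
Since $h$ is $C^2$, the function $Z$ is $C^1$. The expression of $\partial_{x_F}Z$ involves only $X$, $DX$, $h'(x_F)$ and $h''(x_F)$, so it is Lipschitz in $v$. It vanishes for $v=0$. Thus
$$\ddot v=\partial_vZ\cdot\dot v+\partial_{x_F}Z\cdot X_F=\partial_vZ\cdot\dot v+O(|v||X|).$$
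Put $\kappa=\lambda_2+\e>0$. Lemma~\ref{Lem:cone} for $A|_E$ and variation of constants give
$$|\dot v(t)|\le Ce^{\kappa t}|X(x(0))|+C\max|v|\int_0^te^{\kappa(t-t')}|X(x(t'))|\,dt'.$$
Integrate this over $[0,t_1]$.
\end{proof}

\subsection{Contracted points near a singularity}

\begin{Proposition}\label{Pro:two}
Let $\sigma$ be a singularity of $X$ with $\lambda_1>\lambda_2$.
\begin{enumerate}
\item If $A|_E$ is invertible, there are neighborhoods $O$ of $\sigma$ and $\cU$ of $X$ such that each $X'\in\cU$ has at most two periodic orbits with a contracted point in $O$.
\item If $X$ is $C^2$, $\lambda_2\ge0$ and $\cL(\sigma)\le\lambda_1/(\lambda_1-\lambda_2)$, the same holds with $\cU$ replaced by $\{X\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A forward orbit starting in the arc $W$ either converges to a singularity in $W$ or passes through an endpoint of $W$. So $W$ meets the basins of at most two periodic orbits. It suffices to show that $W$ meets the basin of every periodic orbit with a contracted point $x$ close to $\sigma$.

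Fix a small $\e>0$, and then small $\beta$ and $\cU$. Suppose that $\phi_{[0,t]}(x)\subset U$, where $t$ is a multiple of $\tau$. The map $\psi_t(\hat x)$, extended by zero on $\RR\hat x$, differs from $\Phi_t$ by an operator of rank one. Hence its norm is at least the second singular value $\|\wedge^2\Phi_t\|/\|\Phi_t\|$. Apply Lemma~\ref{Lem:cone} to $A$ and to the equation induced on bivectors, whose largest real part is $\lambda_1+\lambda_2$. We get $\|\psi_t(\hat x)\|\ge C^{-1}e^{(\lambda_2-2\e)t}$. By Lemma~\ref{Lem:basin}, the basin contains the ball with center $\phi_t(x)$ and radius
\begin{equation}\label{e.radius}
C^{-1}e^{(\lambda_2+\eta-2\e)t}|X'(x)|.
\end{equation}

In the first case, $\dot v=Z=\big(\int_0^1\partial_vZ(x_F,sv)\,ds\big)v$, and the matrix in brackets is close to the invertible matrix $A|_E$. Therefore $|v(0)|\le C|X'(x)|$ and
$$|v(t)|\le Ce^{(\lambda_2+\e)t}|X'(x)|.$$
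Fix $t$ so large that the ball of radius \eqref{e.radius} must meet $W$. Then take $O$ and $\cU$ so small that orbits from $O$ stay in $U$ up to time $t$.

In the second case put $D=-\log|X(x)|$. Let $t$ be the largest multiple of $\tau$ with $(\lambda_1+2\e)t\le D$. Then $t\to\infty$ as $x\to\sigma$. As long as the orbit stays in $U$, its speed at time $t'$ is at most $Ce^{(\lambda_1+\e)t'-D}$. So its length up to time $t$ is at most $Ce^{-\e t}$, and it does stay in $U$ if $x$ is close to $\sigma$. Likewise $J\le Ce^{-\e t}$ in Lemma~\ref{Lem:drift}. For $x$ close to $\sigma$ that lemma gives
$$|v(t)|\le2|v(0)|+Ce^{(\lambda_2+\e)t}|X(x)|.$$
The assumption on $\cL(\sigma)$ gives
$$|v(0)|\le Cd(x,\sigma)\le C|X(x)|^{1-\lambda_2/\lambda_1-\e}\le Ce^{(\lambda_2/\lambda_1+\e)(\lambda_1+2\e)t}|X(x)|.$$
Since $\e$ is small, $|v(t)|\le Ce^{(\lambda_2+\eta/2)t}|X(x)|$. As $x\to\sigma$, this is negligible compared with \eqref{e.radius}. So the basin meets $W$.
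\end{proof}

\section{The proof of Theorems \ref{Thm:A} and \ref{Thm:B}}\label{Sec:AB}

Let $\Omega$ be the set formed by the regular points of $X$ and the singularities with $\lambda_1>\lambda_2$ and $\lambda_d<0$. If a singularity in $\Omega$ is not linearly exceptional, then $A|_E$ is invertible.

\paragraph{Theorem \ref{Thm:A}.}
For each point of $\Omega$ there are an open neighborhood $O$ of it and a neighborhood $\cU$ of $X$ such that each $X'\in\cU$ has at most two periodic orbits with a contracted point in $O$. At a singularity this is the first item of Proposition~\ref{Pro:two}. At a regular point it follows from Lemma~\ref{Lem:basin} with $t=0$, since the basins of all these orbits contain that point. Cover $\Omega$ by countably many such sets $O_i$, with associated neighborhoods $\cU_i$.

Suppose that the theorem fails. Then there are $X_n\to X$ such that $X_n\in\cU_1\cap\dots\cap\cU_n$ and $X_n$ has more than $2n$ $(\alpha,T)$-uniform sinks. One of them, $\gamma_n$, has no contracted point in $O_1\cup\dots\cup O_n$. So the contracted points of the $\gamma_n$ accumulate nowhere in $\Omega$. This contradicts Proposition~\ref{Pro:limit}. \qed

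\paragraph{Theorem \ref{Thm:B}.}
Now every singularity in $\Omega$ satisfies the hypotheses of one of the two items of Proposition~\ref{Pro:two}. If $X$ had infinitely many $(\alpha,T)$-uniform sinks, the same argument with $X_n=X$ would give a contradiction. \qed

\section{The passage near an exceptional singularity}\label{Sec:passage}

Let $Y$ be as in Theorem~\ref{Thm:C}. We use the notation of Section~\ref{Sec:curve} for $Y$, with $\sigma=0$ and with $W$ the local strong unstable manifold. Let $e_F$ be the positive unit vector of $F$. Let $q^\pm$ be the endpoints of $W$, on the faces $\{x_F=\pm\beta\}$ of $U$. We use $v\in E$ as a coordinate on these faces.

Put $\zeta=-\lambda_d>0$. Let $G\subset E$ be the spectral subspace of the eigenvalues with real part $-\zeta$. We choose the Euclidean norm on $E$ so that $\langle Ag,g\rangle<0$ for $g\in G\setminus\{0\}$. Fix numbers
$$\frac{\lambda_1}{\lambda_1-\lambda_2}<\ell_1<\ell_2<\ell_3<\cL(\sigma).$$
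Fix a small $\e>0$, much smaller than the gaps between distinct $\lambda_i$, such that
\begin{equation}\label{e.eps}
\ell_1(\lambda_1-\lambda_2-\e)>\lambda_1.
\end{equation}
Then fix $\beta$ sufficiently small.

\subsection{The incoming orbits}

There are points $c_k\to0$ with $z_k=|c_k|>0$ and $|Y(c_k)|=o(z_k^{\ell_3})$. We may assume $c_k/z_k\to e_0$. Since $\ell_3>1$, we have $Ae_0=0$, so $e_0\in E$. Put $L_k=\log(1/z_k)$. Fix $g\in G\setminus\{0\}$ and let $c'_k=c_k+z_k^{\ell_3}g$. Then
$$c_k'=z_k(e_0+o(1)),\qquad Y(c'_k)=z_k^{\ell_3}(Ag+o(1)).$$

The velocity along an orbit solves the variational equation. By Lemma~\ref{Lem:cone} for $-A$, the speed grows exponentially along the backward orbit of $c'_k$ while this orbit is in $U$. So it reaches $\partial U$ at a first point $p_k=\phi_{-t_k}(c'_k)$, and $t_k\to\infty$. Integrating the speed, we get
\begin{equation}\label{e.incoming}
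|\phi_t(p_k)|\le C\big(e^{-(\zeta-\e)t}+z_k\big),\qquad0\le t\le t_k.
\end{equation}
We may assume $p_k\to p$. By \eqref{e.incoming}, $p$ lies on the local strong stable manifold, which is tangent to $G$ at $0$. As $\beta$ is small, $p$ lies in the side $\Sigma=\{|x_E|=\beta,~|x_F|<\beta\}$. Its orbit enters $U$ transversally at $p$ and then stays in the interior of $U$.

By \eqref{e.incoming}, the segment from $p_k$ to $c'_k$ stays in any given neighborhood of $0$ after a bounded time. So Lemma~\ref{Lem:cone} applies to it with arbitrarily small errors in the rates. The speeds at its ends have the orders $1$ and $z_k^{\ell_3}$. Hence
\begin{equation}\label{e.tk}
t_k=(\ell_3/\zeta+o(1))L_k.
\end{equation}

Put $A_1=A-\lambda_1{\rm Id}$. Then $e^{tA_1}$ tends to the projection onto $F$ along $E$ as $t\to+\infty$. For a vector $\xi$ at $p$, the function $w(t)=e^{-\lambda_1t}\Phi_t\xi$ solves
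\begin{equation}\label{e.integral}
w(t)=e^{tA_1}w(0)+\int_0^te^{(t-t')A_1}R(t')w(t')\,dt',
\end{equation}
with $R(t)=DY(\phi_tp)-A$. Since $Y$ is $C^2$, $R$ decays exponentially. By Gronwall's inequality $w$ is bounded, and so it converges to a vector $\omega(\xi)e_F$. The linear form $\omega$ is not zero: the same equation shows that the solution equal to $e_F$ at a late time has a limit close to $e_F$. Since $\omega(Y(p))=0$, the restriction of $\omega$ to $T_p\Sigma$ is not zero.

\subsection{The outgoing orbits}

\begin{Lemma}\label{Lem:passage}
Let $\ell\in\{\ell_1,\ell_2\}$. Consider points $p_k+\xi_k\in\Sigma$, for all $k$ or along a subsequence, such that
$$|\xi_k|=z_k^{\ell+\lambda_1\ell_3/\zeta+o(1)},\qquad\xi_k/|\xi_k|\to\xi,\qquad\pm\omega(\xi)>0.$$
For large $k$, the orbit of $p_k+\xi_k$ crosses the interior of $U$ and leaves transversally through the face $\{x_F=\pm\beta\}$, at a point with
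$$|v-z_ke_0|\le z_k/4.$$
The passage consists of two parts, of durations $t_k$ and $t'_k=(\ell/\lambda_1+o(1))L_k$. It spends a bounded time outside any given neighborhood of $0$. In the second part, the velocity spends a bounded time outside any given cone around $F$.
\end{Lemma}

\begin{proof}
Put $\Delta_k(t)=\phi_t(p_k+\xi_k)-\phi_t(p_k)$. Then $\dot\Delta_k=(A+R_k(t))\Delta_k$, where $A+R_k(t)$ is the average of $DY$ over the segment between the two points. While $t\le t_k$ and $|\Delta_k|\le z_k$, inequality \eqref{e.incoming} gives
$$\|R_k(t)\|\le C\big(e^{-(\zeta-\e)t}+z_k\big).$$
The function $w_k(t)=e^{-\lambda_1t}\Delta_k(t)/|\xi_k|$ solves \eqref{e.integral} with $R_k$ in place of $R$. Since $z_kt_k\to0$, it is uniformly bounded. By \eqref{e.tk}, $|\Delta_k|\le z_k^{\ell+o(1)}=o(z_k)$, so these estimates hold up to time $t_k$. On bounded intervals we have $R_k\to R$ and $w_k\to w$. The bound on $R_k$ controls the rest of the integral, and we get $w_k(t_k)\to\omega(\xi)e_F$.

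Let $c''_k=c'_k+\Delta_k(t_k)$. As $1<\ell<\ell_3$ and $Y(c_k'')=Y(c_k')+(A+o(1))\Delta_k(t_k)$, we obtain
$$v(c''_k)=z_k(e_0+o(1)),\qquad|Y(c''_k)|=z_k^{\ell+o(1)},\qquad\frac{Y(c''_k)}{|Y(c''_k)|}\to\pm e_F.$$
By Lemma~\ref{Lem:cone}, from $c''_k$ on the velocity grows exponentially and makes an angle at most $\e$ with $\pm e_F$. So the orbit leaves $U$ transversally through $\{x_F=\pm\beta\}$, after a time $t'_k$. The speed at the exit is comparable to the length of this part, and so to $\beta$. At time $t$ before the exit, the speed is at most $C\beta e^{-(\lambda_1-\e)t}$, and the distance to $0$ is at most $C(e^{-(\lambda_1-\e)t}+z_k)$. As in the proof of \eqref{e.tk}, we may now apply Lemma~\ref{Lem:cone} with arbitrarily small errors. This gives the value of $t'_k$ and the last two assertions.

Finally, apply Lemma~\ref{Lem:drift} to the second part. By \eqref{e.eps},
$$e^{(\lambda_2+\e)t'_k}|Y(c''_k)|=z_k^{\ell(\lambda_1-\lambda_2-\e)/\lambda_1+o(1)}=o(z_k).$$
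Moreover $J\le C\beta$, with $C$ independent of $\beta$. Since $\beta$ is small,
$$\max|v-v(c''_k)|\le o(z_k)+\tfrac1{10}\max|v|.$$
Hence $\max|v-z_ke_0|\le(\frac19+o(1))z_k$.
\end{proof}

Choose points $p^*_k\in\Sigma$ with
\begin{equation}\label{e.target}
|p^*_k-p_k|=z_k^{\ell_2+\lambda_1\ell_3/\zeta},
\end{equation}
such that the direction of $p^*_k-p_k$ tends to a vector on which $\omega$ is negative. For large $k$ their orbits leave $U$ near $q^-$, so $p^*_k\ne p$. After passing to a subsequence, $(p-p^*_k)/|p-p^*_k|$ converges to a vector $e^*\in T_p\Sigma$.

\section{The proof of Theorem \ref{Thm:C}}

We use the usual perturbations in a flow box. Let $\Gamma$ be a compact non-closed orbit segment between two cross sections. Take a small flow box which $\Gamma$ crosses once and in which the vector field is $C^\infty$. By inserting a compactly supported isotopy, we can compose the holonomy across the box with any orientation-preserving smooth germ. In particular, we can move the end of $\Gamma$ to any nearby point of its section. We can also keep $\Gamma$ and replace the derivative of its holonomy by any nearby linear map. In these two cases the perturbation tends to $0$ in the $C^\infty$ topology with the size of the change.

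\subsection{The initial vector field}

Put $m=d-1\ge2$, and let $e_1,\dots,e_m$ be the standard basis of $\RR^m$. Set
$$\nu=\ell_1+\lambda_1\ell_3/\zeta,$$
and fix $\nu=\nu_1<\nu_2<\dots<\nu_m$. In a chart of $M$ we place the following disjoint pieces.
\begin{itemize}
\item The set $U$, with the vector field $Y$.
\item A cube $V=[-1,1]^d$, with the saddle $\dot y_0=y_0$, $\dot y_j=-\nu_jy_j$ for $1\le j\le m$. Let $\rho$ be its center. Let $q$, $w^0$ and $w^\pm$ be the centers of the faces $\{y_0=1\}$, $\{y_1=1\}$ and $\{y_m=\pm1\}$. On the first face we use the coordinates $(y_1,\dots,y_m)$.
\item Copies $N_1,\dots,N_m$ of the solid torus
$$\{(\theta,s,u)\in\RR/\ZZ\times[-1,1]\times\RR^{m-1}:~|u|\le1\},$$
with the vector field $\partial_\theta+s^2\partial_s$. On the entry face $\{s=-1\}$ and the exit face $\{s=1\}$ of $N_j$, we take $\theta$ as the $j$-th coordinate and the components of $u$, in order, as the other $m-1$ coordinates.
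\end{itemize}
We join the pieces by the following orbit segments, which lie outside them.
\begin{enumerate}
\item[(C1)] From $q^+$ to $w^0$. The derivative of the holonomy is an isometry which sends $e_0$ to $\partial_{y_0}$.
\item[(C2)] From $q^-$ to the origin of the entry face of $N_1$. The derivative of the holonomy is an isometry which sends $e_0$ to $e_m$.
\item[(C3)] From the origin of the exit face of $N_j$ to the origin of the entry face of $N_{j+1}$, for $j<m$. The germ of the holonomy is the identity.
\item[(C4)] From the points $0$ and $\frac12e_m$ of the exit face of $N_m$ to $w^+$ and $w^-$, respectively. Both holonomies carry the first coordinate to the coordinate $y_0$.
\item[(C5)] From $q$ to $p$. The derivative $DH$ at $q$ of the holonomy $H$ satisfies
\begin{equation}\label{e.open}
\omega(DH\,e_1)>0,\qquad\text{the last coordinate of $DH^{-1}e^*$ is not zero}.
\end{equation}
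\end{enumerate}

This is possible. The complement of the pieces is connected and $d\ge3$, so the required points can be joined by disjoint arcs which prolong their orbits. Extend the vector field to neighborhoods of the arcs, without zeros and tangent to them. We can take it to be $C^\infty$ outside a small neighborhood of $U$. Then adjust the holonomies in flow boxes. For (C3) the correct orientation is obtained by reflecting, if necessary, one component of $u$ in $N_{j+1}$. The other requirements can be met with either orientation, because $m\ge2$.

Extend the vector field to $M$. By transversality, a perturbation in the open set $M\setminus U$, flat at $\partial U$ and vanishing near the arcs and the other pieces, makes all singularities outside $U$ hyperbolic. Call the resulting $C^r$ vector field $X_0$.

Let $K$ be the union of $U$, $V$, the annuli $\{u=0\}\subset N_j$ and the segments (C1)--(C4). The segment (C5) is not included. Let $Q$ be the union of the $N_j$ and of a small closed ball centered at $q$. On $Q$ the vector field $X_0$ is $C^\infty$ and has no zeros.

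\begin{Definition}
A vector field $X$ is \emph{admissible} if:
\begin{itemize}
\item $X-X_0$ is $C^\infty$ and has compact support in ${\rm int}(Q)\setminus K$;
\item the forward orbit of $q$ passes through $p$, and the holonomy $H$ along this segment, from $\{y_0=1\}$ to $\Sigma$, satisfies \eqref{e.open}.
\end{itemize}
\end{Definition}

No orbit of $X_0$ crosses a torus $N_j$. The next lemma opens a passage with a prescribed shear.

\begin{Lemma}\label{Lem:gate}
Assume that $X=X_0$ on $\{|u|\le\e_0\}\subset N_j$. Let $0<|u_0|<\e_0$, and let $f(u)$ be a smooth real function. There is an arbitrarily $C^\infty$ small perturbation, with compact support in
$$S_j=\{|s|\le1/2,~0<|u|<\e_0\}\subset N_j,$$
after which the orbit of $(\theta,-1,u)$ reaches $(\theta+f(u),1,u)$ for all $\theta$ and all $u$ near $u_0$.
\end{Lemma}

\begin{proof}
Take a bump function $\chi(s)\ge0$ supported in $[-1/2,1/2]$ with $\chi(0)>0$. Take a bump function $\chi_1(u)$ supported in $\{0<|u|<\e_0\}$ and equal to $1$ near $u_0$. For $b>0$ put
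$$I=\int_{-1}^1\frac{ds}{s^2+b\chi(s)},\qquad I'=\int_{-1}^1\frac{\chi(s)\,ds}{s^2+b\chi(s)}.$$
Let $\{I\}$ be the fractional part of $I$. Add the vector field
$$\chi(s)\chi_1(u)\Big(b\,\partial_s+\frac{f(u)-\{I\}}{I'}\,\partial_\theta\Big).$$
For $u$ near $u_0$, the coordinate $\theta$ increases by $I+f(u)-\{I\}\equiv f(u)\pmod1$ during the crossing. As $b\to0$ we have $I'\to\infty$, so the perturbation tends to $0$.
\end{proof}

\subsection{The creation of one more sink}

We first fix the constants. Put
$$\kappa=\ell_1\Big(1-\frac{\lambda_2}{\lambda_1}\Big)-1>0,\qquad\Theta=\frac{\ell_3}{\zeta}+\frac{\ell_1}{\lambda_1}+1,\qquad\alpha=\frac{\kappa}{3\Theta}.$$
By the spectral radius formula there is $T>0$ such that, for the metric of $M$,
\begin{equation}\label{e.rates}
\frac{a_T}{T}-\alpha<
\begin{cases}
\lambda_1&\text{on all unit vectors at }\sigma,\\
\lambda_2&\text{on the unit vectors of $F$ at }\sigma,\\
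1&\text{on all unit vectors at }\rho,\\
-\nu&\text{on the unit vectors of the $y_0$-axis at }\rho.
\end{cases}
\end{equation}
These inequalities hold in fixed neighborhoods of these sets in $S^1M$, for every vector field equal to $X_0$ on $U\cup V$.

\begin{Proposition}\label{Pro:step}
Let $X$ be admissible, and let $\Lambda$ be a finite union of $(\alpha,T)$-uniform sinks of $X$. An arbitrarily $C^\infty$ small perturbation of $X$, vanishing near $\Lambda$, gives an admissible vector field with an $(\alpha,T)$-uniform sink which is not in $\Lambda$.
\end{Proposition}

\begin{proof}
The implied constants below may depend on $X$, but not on $k$.

\smallskip\noindent\textbf{Breaking the connection.}
The orbit of $q$ lies in the unstable manifold of $\rho$, so it avoids $\Lambda$. Fix a small flow box on it just after $q$, inside ${\rm int}(Q)\setminus(K\cup\Lambda)$. Since $p_k^*\to p$, perturbations in this box give vector fields $X^k\to X$ whose holonomies $H_k$ satisfy $H_k(q)=p^*_k$. Moreover, $H_k\to H$ in the $C^1$ topology on a fixed neighborhood of $q$. All the $X^k$ equal $X_0$ on a fixed neighborhood of $K$.

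\smallskip\noindent\textbf{A new periodic orbit.}
Consider the disc $D_k=\{|v-z_ke_0|\le z_k/2\}$ in the face $\{x_F=\beta\}$, and follow one of its points under $X^k$. By (C1), it enters $V$ near $w^0$ with $y_0=b\in[z_k/3,2z_k]$ and $y_1=1$. After the time $\log(1/b)$ it leaves $V$ at the point
$$(b^{\nu_1},b^{\nu_2}y_2,\dots,b^{\nu_m}y_m)=b^\nu(e_1+o(1)).$$
It then arrives at $\Sigma$ at
$$p^*_k+b^\nu(DH\,e_1+o(1))=p_k+b^\nu(DH\,e_1+o(1)).$$
The last equality follows from \eqref{e.target} and $\ell_2>\ell_1$. By \eqref{e.open} and the choice of $\nu$, Lemma~\ref{Lem:passage} applies with $\ell=\ell_1$ and the sign $+$, for any choice of starting points in the discs $D_k$. So for large $k$ we obtain a continuous return map from $D_k$ into itself. By Brouwer's theorem it has a fixed point. Let $\gamma_k$ be the corresponding periodic orbit. As $d(\gamma_k,\sigma)\to0$, it is not in $\Lambda$ for large $k$.

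\smallskip\noindent\textbf{This orbit is a uniform sink.}
We divide the above loop into four parts, up to a bounded time. The passage through $U$ gives two parts, of durations $(\ell_3/\zeta+o(1))L_k$ and $(\ell_1/\lambda_1+o(1))L_k$. By Lemma~\ref{Lem:passage}, the first two lines of \eqref{e.rates} apply to them, respectively, except during a bounded time.

The passage through $V$ lasts $L_k+O(1)$, and it spends a bounded time outside any given neighborhood of $\rho$. At time $t$ after the entry, the $y_0$-component of the velocity is $be^t$ and the other components are $O(e^{-\nu t})$. We cut this passage at time $L_k/(1+\nu)$. Except during a bounded time, the third line of \eqref{e.rates} applies before the cut and the fourth line applies after it.

The whole loop lasts $(\Theta+o(1))L_k$. By the choice of $\nu$,
$$\lambda_1\frac{\ell_3}{\zeta}+\lambda_2\frac{\ell_1}{\lambda_1}+\frac1{1+\nu}-\frac{\nu^2}{1+\nu}
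=\lambda_1\frac{\ell_3}{\zeta}+\lambda_2\frac{\ell_1}{\lambda_1}+1-\nu=-\kappa.$$
Since $a_T$ is bounded uniformly in $k$, we get
$$\limsup_{k\to\infty}\frac1T\int a_T\,d\mu_{\gamma_k}\le-\frac\kappa\Theta+\alpha=-2\alpha.$$
By Lemma~\ref{Lem:average}, $\gamma_k$ is an $(\alpha,T)$-uniform sink of $X^k$ for large $k$.

\smallskip\noindent\textbf{The two ends of the broken connection.}
The forward orbit of $q$ under $X^k$ passes through $p^*_k$. By Lemma~\ref{Lem:passage}, it then leaves $U$ near $q^-$ with $|v-z_ke_0|\le z_k/4$. By (C2), it reaches the entry face of $N_1$ at a point $x'=(x'_1,\dots,x'_m)$ with $x'_m\ne0$. This point tends to $0$ as $k\to\infty$. Let $\Gamma'$ be the orbit segment from $q$ to $x'$.

The backward orbit of $p$ passes through
$$H_k^{-1}(p)=|p-p^*_k|\,(DH^{-1}e^*+o(1)).$$
The last coordinate of $DH^{-1}e^*$ is not zero, and $\nu_m$ is larger than the other $\nu_j$. So this backward orbit crosses $V$ and leaves it at a point which tends to $w^+$ or to $w^-$, and which has $y_0>0$. By (C4), it reaches the exit face of $N_m$ at a point $x''+\iota e_m$, where $\iota\in\{0,\frac12\}$, $x''_1\ne0$, and $x''\to0$ as $k\to\infty$. Let $\Gamma''$ be the orbit segment from this point to $p$.

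\smallskip\noindent\textbf{Restoring the connection.}
Choose $\e_0>0$ such that $X^k=X_0$ on $\{|u|\le\e_0\}\subset N_j$ for all $j$ and $k$. Fix a large $k$. We lead $x'$ to $x''+\iota e_m$ by changing the $j$-th coordinate in $N_j$. The value of $u$ in $N_j$ will be
$$u_j=(x''_1,\dots,x''_{j-1},x'_{j+1},\dots,x'_m).$$
It contains $x''_1$ or $x'_m$, so $0<|u_j|<\e_0$. All the intermediate points are close enough to $0$ for (C3) to apply. We shall use Lemma~\ref{Lem:gate} in $N_j$ at $u_j$, with an affine function $f_j$ such that
$$f_j(u_j)=x''_j-x'_j\quad(j<m),\qquad f_m(u_m)=x''_m-x'_m+\iota.$$

Before this perturbation, an orbit which meets $S_j$ stays in $S_j$ for all later times or for all earlier times. So $\Gamma'$ and $\Gamma''$ avoid $S_j$. The periodic orbits which meet $S_j$ lie in $\{s=0\}$ and are not hyperbolic, so $\Lambda$ and $\gamma_k$ avoid $S_j$ too. Hence the perturbation keeps all these sets, and it joins $q$ to $p$.

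It remains to obtain \eqref{e.open}. Let $\xi\in\RR^m$ be the image of $e_1$ under the derivative of the holonomy along $\Gamma'$. Let $\omega'\ne0$ be the pull-back of $\omega$ along $\Gamma''$. The segments $\Gamma'$ and $\Gamma''$ lie on different orbits of $X^k$, since the first orbit ends in $N_1$ and the second tends to $\sigma$. So, before using Lemma~\ref{Lem:gate}, we can make a small perturbation just after $q$ which keeps $\Gamma'$, vanishes near $\Gamma''\cup\Lambda\cup\gamma_k$, and makes all coordinates of $\xi$ non-zero.

Choose $j$ with $\omega'(e_j)\ne0$, and choose $i\ne j$. Give $f_j$ the slope $c$ in the $i$-th coordinate of the face, and take all the other slopes of $f_1,\dots,f_m$ to be zero. The holonomy $\widetilde H$ of the new connection satisfies
$$\omega(D\widetilde H\,e_1)=\omega'(\xi)+c\,\xi_i\,\omega'(e_j).$$
This is positive for a suitable $c$. The second condition in \eqref{e.open} holds for a dense set of linear maps. We obtain it by one more small perturbation just after $q$, away from $\Lambda\cup\gamma_k$.

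All these perturbations have compact support in ${\rm int}(Q)\setminus K$ and can be taken arbitrarily small. The resulting vector field is admissible and still has the uniform sink $\gamma_k$.
\end{proof}

\subsection{The limit vector field}

The vector field $X_0$ is admissible. By Proposition~\ref{Pro:step} we find, inductively, admissible vector fields $X_n$ and distinct periodic orbits $\gamma_1,\gamma_2,\dots$ such that:
\begin{itemize}
\item $\gamma_1,\dots,\gamma_n$ are $(\alpha,T)$-uniform sinks of $X_n$;
\item $X_{n+1}=X_n$ near $\gamma_1\cup\dots\cup\gamma_n$;
\item $\|X_{n+1}-X_n\|_{C^n}\le2^{-n-2}\min_Q|X_0|$.
\end{itemize}
Then $X_n-X_0$ converges in the $C^\infty$ topology. The limit $X=\lim X_n$ is a $C^r$ vector field. It equals $X_0$ outside $Q$ and has no zeros in $Q$. So it satisfies the first two items of Theorem~\ref{Thm:C}. Along $\gamma_n$, the vector fields $X$ and $X_n$ have the same values and the same derivatives. Hence every $\gamma_n$ is an $(\alpha,T)$-uniform sink of $X$. This proves Theorem~\ref{Thm:C}. \qed

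\end{document}
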